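\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\Ek}{\mathcal{E}_k}
\newcommand{\Lk}{\mathfrak{L}_k}
\newcommand{\eps}{\varepsilon}

\title[On higher Cheeger constants and spectral minimal partitions]{On higher Cheeger constants and spectral minimal partitions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobkov and Parini showed that the energy of spectral minimal $k$-partitions for the Dirichlet $p$-Laplacian tends to the $k$-th Cheeger constant as $p \to 1$. We give an elementary proof, based on truncating local averages of characteristic functions. It uses neither minimizers, nor regularity theory, nor theorems on interior approximation. We also obtain their existence theorem for adjusted Cheeger $k$-tuples from a single lexicographic minimization. Finally, we show that the convergence requires an assumption on the boundary, and we identify the limit for every bounded open set.
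\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout the paper $N \geq 2$, and $\Omega$ is a bounded measurable subset of $\R^N$ whose Lebesgue measure $|\Omega|$ is positive. Write $P(E)$ for the distributional perimeter of $E$ in $\R^N$, and put $J(E) := P(E)/|E|$. Let $\Ek$ consist of all $k$-tuples of pairwise disjoint subsets of $\Omega$, each measurable and of positive measure. The \emph{$k$-th Cheeger constant} of $\Omega$ is
\begin{equation}\label{eq:hk}
h_k(\Omega) := \inf_{(E_1,\dots,E_k) \in \Ek} \max_{i} J(E_i) = \inf_{(E_1,\dots,E_k) \in \Ek} \max_{i} h_1(E_i).
\end{equation}
The two infima agree because the classical Cheeger constant $h_1(E)$ is the infimum of $J$ over the subsets of $E$ of positive measure. A minimizer of the first one is called a \emph{Cheeger $k$-tuple}.

These constants are closely related to the $p$-Laplacian. Suppose that $\Omega$ is open. For $p>1$ and a measurable set $E \subset \Omega$, let
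\[
R_p(u) := \frac{\int_\Omega |\nabla u|^p \, dx}{\int_\Omega |u|^p \, dx},
\qquad
\lambda_1(p;E) := \inf\bigl\{ R_p(u):~ 0 \neq u \in W_0^{1,p}(\Omega),~ u = 0 \text{ a.e.\ on } \Omega \setminus E \bigr\},
\]
with $\inf \emptyset = +\infty$. The energy of \emph{spectral minimal $k$-partitions} of $\Omega$ is
\[
\Lk(p;\Omega) := \inf_{(E_1,\dots,E_k) \in \Ek} \max_{i} \lambda_1(p;E_i).
\]
For $k=1$ and $k=2$ it equals the $k$-th Dirichlet eigenvalue of the $p$-Laplacian, whose limit as $p \to 1$ was found by Kawohl and Fridman \cite{KF} and by Parini \cite{Parini}, respectively. Bobkov and Parini \cite[Theorem~5.4]{BP} then proved that
\begin{equation}\label{eq:limit}
\lim_{p \to 1} \Lk(p;\Omega) = h_k(\Omega) \quad \text{for every } k \in \mathbb{N}.
\end{equation}
The analogous statement with sums instead of maxima is due to Caroccia \cite{Caroccia}, and Saracco and Stefani \cite{SS} extended the theory to more general functions of the $k$ eigenvalues.

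The hypotheses of \eqref{eq:limit} need a comment. In the arXiv version of \cite{BP}, to which our citations refer, it is stated for bounded open sets. Its proof, however, invokes \cite[Proposition~3.10]{BP}, which requires
\begin{equation}\label{eq:BP}
P(\Omega) < +\infty \quad \text{and} \quad \Ha(\partial\Omega \setminus \partial^*\Omega) = 0.
\end{equation}
Here $\Ha$ is the Hausdorff measure and $\partial^*\Omega$ is the reduced boundary. With no assumption on $\partial\Omega$, formula \eqref{eq:limit} is false for each $k$, see Section~\ref{sec:comb}. We will assume only that
\begin{equation}\label{eq:D}
\Ha(\partial\Omega) < +\infty
\quad \text{and} \quad
\limsup_{r \to 0} \frac{|\Omega \cap B_r(x)|}{|B_r(x)|} \leq \frac12 \quad \text{for $\Ha$-a.e.\ } x \in \partial\Omega.
\end{equation}
Condition \eqref{eq:BP} implies \eqref{eq:D}, since a set of finite perimeter satisfies $\Ha(\partial^*\Omega) = P(\Omega)$ and has density $1/2$ at every point of $\partial^*\Omega$ \cite[Corollary~15.8 and Theorem~15.9]{Maggi}.

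Our main purpose is to give a short proof of \eqref{eq:limit} under \eqref{eq:D}, see Theorem~\ref{thm:limit}. The difficulty lies in the upper bound, where sets $E_i$ that may touch each other and $\partial\Omega$ must be turned into Sobolev functions that live on disjoint sets and vanish on $\partial\Omega$. In \cite{BP}, as in \cite{Caroccia}, this is done by approximating each $E_i$ from the inside, which is impossible for a general set of finite perimeter (cf.\ \cite{GHL}). The proof in \cite{BP} therefore selects a special Cheeger $k$-tuple, shows that its components almost minimize the perimeter, applies the regularity theory for such sets, studies their contact with $\partial\Omega$, and concludes by the approximation theorem of Schmidt \cite{Schmidt}.

None of these steps is needed if the $i$-th test function is allowed to leave $E_i$. We let it be positive only at points $x$ such that $E_i$ fills more than two thirds of $B_\eps(x)$. Two disjoint sets cannot both do so, and hence the functions are separated automatically. By \eqref{eq:D} and dominated convergence, such points also form a small part of $\partial\Omega$, which can be cut off at a small cost.

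The ingredients of this construction are known. Superlevel sets of a mollified characteristic function at levels above $1/2$ were used for one-sided approximation of a single set by Chen, Torres and Ziemer \cite{CTZ} and by Comi and Torres \cite{CT}. Under a uniform density condition, high superlevel sets are compactly contained in the original set \cite[Theorem~8.2]{CTZ}. Assigning a point to the phase that dominates a local average is familiar from threshold dynamics \cite{MBO}. Our cut-off is the usual one for estimating capacity by Hausdorff measure \cite[Section~4.7]{EG}, and exceptional parts of the boundary are similarly removed by small balls in \cite{GHL}. What we add is the observation that these devices apply to an arbitrary competitor in \eqref{eq:hk} and replace the whole regularity argument.

We also reprove the other main result of \cite{BP}. A Cheeger $k$-tuple $(E_1,\dots,E_k)$ is called \emph{$n$-adjusted} if
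\begin{equation}\label{eq:adjusted}
h_{l}\biggl(\Omega \setminus \bigcup_{j \notin I} E_j\biggr) = h_{l}\biggl(\,\bigcup_{i \in I} E_i\biggr) = \max_{i \in I} J(E_i)
\end{equation}
for every $l \in \{1,\dots,n\}$ and every $I \subset \{1,\dots,k\}$ with $l$ elements. Such tuples are constructed in \cite[Theorem~2.1]{BP} by nested inductions on $n$ and $k$, starting from the minimizers found in \cite{Parini}; the case $n=1$ is also considered in \cite{SS}. In Theorem~\ref{thm:existence} we simply minimize the largest ratio, then the second largest, and so on. This selection rule is borrowed from Schmeidler's definition of the nucleolus of a game \cite{Schmeidler}.

\medskip
Section~\ref{sec:existence} treats adjusted tuples and is independent of the rest. Section~\ref{sec:approximation} contains the construction of test functions, from which \eqref{eq:limit} is deduced in Section~\ref{sec:spectral}. In Section~\ref{sec:general} we describe what happens without \eqref{eq:D}.

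\section[Existence of adjusted Cheeger k-tuples]{Existence of adjusted Cheeger $k$-tuples}\label{sec:existence}

We use three textbook facts \cite[Chapters~12 and~14]{Maggi}. Subsets of a fixed ball with uniformly bounded perimeters have an $L^1$-convergent subsequence. The perimeter is lower semicontinuous under $L^1$-convergence. Finally, $P(E) \geq N |B_1|^{1/N} |E|^{1-1/N}$ for every bounded measurable set $E$.

\begin{thm}\label{thm:existence}
Every bounded measurable set $\Omega \subset \R^N$ with $|\Omega|>0$ has an $n$-adjusted Cheeger $k$-tuple, for all integers $1 \leq n \leq k$.
\end{thm}
\begin{proof}
It suffices to find a tuple in $\Ek$ that satisfies \eqref{eq:adjusted} for all nonempty $I$, since the case $I = \{1,\dots,k\}$ says that it is a Cheeger $k$-tuple. If $h_k(\Omega) = +\infty$, then $\Omega$ contains no set of positive measure and finite perimeter, as parallel hyperplanes would cut it into $k$ such sets. All terms of \eqref{eq:adjusted} are then infinite, and any tuple will do.

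Otherwise, fix $c > h_k(\Omega)$. Let $V$ be the set of vectors $t \in \R^k$ with $c \geq t_1 \geq \dots \geq t_k \geq 0$ for which some tuple in $\Ek$ satisfies $J(E_i) \leq t_i$ for all $i$. This set is nonempty and bounded. To see that it is closed, let $t^m \in V$ tend to $t$, and take corresponding tuples $(E_1^m,\dots,E_k^m)$. We have $P(E_i^m) \leq c|\Omega|$ and, by the isoperimetric inequality, $|E_i^m| \geq |B_1| (N/c)^N$. Along a subsequence, the tuples thus converge in $L^1$ to a tuple that belongs to $\Ek$ after the removal of null sets. It satisfies $J(E_i) \leq t_i$ by lower semicontinuity, so $t \in V$.

Since $V$ is compact, minimizing the coordinates one after another yields its lexicographically smallest element $t$. Let $(E_1,\dots,E_k)$ be a corresponding tuple. The nonincreasing list of the ratios $J(E_i)$ belongs to $V$ and is at most $t$ in every coordinate, so it equals $t$.

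Take $I$ with $l \geq 1$ elements and put $M := \max_{i \in I} J(E_i)$. By the definition of $h_l$, \eqref{eq:adjusted} holds with ``$\leq$'' in place of both equalities. Suppose that its first term is less than $M$. Then we can replace the sets $E_i$, $i \in I$, by sets with ratios less than $M$, keeping the other sets and staying in $\Ek$. The ratios greater than $M$ are unchanged, while the number of ratios equal to $M$ drops. The new nonincreasing list is therefore an element of $V$ that is lexicographically smaller than $t$, a contradiction.
\end{proof}

\section{Approximation of sets of finite perimeter}\label{sec:approximation}

From now on $\Omega$ is a nonempty bounded open set. Functions in $W_0^{1,p}(\Omega)$ are extended by zero, integrals with no indicated domain are taken over $\R^N$, and $s^+ := \max\{s,0\}$. The letter $C$ denotes constants depending only on $N$. Recall that $P(E)$ is the total variation of $\chi_E$, and that the total variation is lower semicontinuous in $L^1(\R^N)$ and does not increase under convolution with a probability density. Both properties are immediate from its definition by duality, cf.\ \cite[Section~3.1]{AFP}.

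\begin{lem}\label{lem:approximation}
Assume \eqref{eq:D}, and let $E \subset \Omega$ have finite perimeter. Then there are Lipschitz functions $v_\eps \geq 0$, $\eps > 0$, with compact support in $\Omega$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:majority} $|E \cap B_\eps(x)| > \frac23 |B_\eps(x)|$ whenever $v_\eps(x) > 0$;
\item\label{it:L1} $v_\eps \to \chi_E$ in $L^1(\R^N)$ as $\eps \to 0$;
\item\label{it:gradient} $\limsup_{\eps \to 0} \int |\nabla v_\eps| \, dx \leq P(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: truncation.} Define
\[
u_\eps(x) := \frac{|E \cap B_\eps(x)|}{|B_\eps(x)|},
\qquad
w_\eps := (3u_\eps - 2)^+,
\qquad
z_\eps := \min\{3u_\eps, 2\}.
\]
The function $u_\eps$ is Lipschitz, and it is the convolution of $\chi_E$ with $\chi_{B_\eps}/|B_\eps|$. Hence $\int |\nabla u_\eps| \, dx \leq P(E)$ and $u_\eps \to \chi_E$ in $L^1$. It follows that $w_\eps \to \chi_E$ and $z_\eps \to 2\chi_E$ in $L^1$. Since $|\nabla w_\eps| + |\nabla z_\eps| = 3|\nabla u_\eps|$ a.e., lower semicontinuity gives
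\begin{equation}\label{eq:w}
\limsup_{\eps \to 0} \int |\nabla w_\eps| \, dx
\leq 3P(E) - \liminf_{\eps \to 0} \int |\nabla z_\eps| \, dx
\leq 3P(E) - 2P(E) = P(E).
\end{equation}

\emph{Step 2: cut-off.} Consider the compact set $K_\eps := \{x \in \partial\Omega:~ u_\eps(x) \geq 2/3\}$. As $E \subset \Omega$, condition \eqref{eq:D} shows that $\Ha$-almost every point of $\partial\Omega$ lies outside $K_\eps$ for all small $\eps$. Since $\Ha(\partial\Omega) < +\infty$, dominated convergence yields $\Ha(K_\eps) \to 0$.

By compactness and the definition of the Hausdorff measure, $K_\eps$ is covered by finitely many open balls $B_{r_j}(x_j)$ with $r_j \leq 1$ and $\sum_j r_j^{N-1} \leq C\Ha(K_\eps) + \eps$. The Lipschitz function
\[
\eta_\eps(x) := \sum_j \left(2 - \frac{|x - x_j|}{r_j}\right)^+
\]
is at least $1$ on these balls, and
\begin{equation}\label{eq:eta}
\int \bigl(\eta_\eps + |\nabla \eta_\eps|\bigr) \, dx \leq C \sum_j r_j^{N-1} \to 0 \quad \text{as } \eps \to 0.
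\end{equation}
Now $(w_\eps - \eta_\eps)^+$ vanishes in a neighborhood of $\partial\Omega$. Indeed, $w_\eps \leq 1 \leq \eta_\eps$ near $K_\eps$, while near any other point of $\partial\Omega$ we have $u_\eps < 2/3$ and so $w_\eps = 0$. Thus
\[
v_\eps := (w_\eps - \eta_\eps)^+ \chi_\Omega
\]
is Lipschitz and has compact support in $\Omega$. Assertion \ref{it:majority} holds because $v_\eps \leq w_\eps$. Assertions \ref{it:L1} and \ref{it:gradient} follow from Step~1 and \eqref{eq:eta}, since
\[
|v_\eps - \chi_E| \leq |w_\eps - \chi_E| + \eta_\eps
\quad \text{and} \quad
|\nabla v_\eps| \leq |\nabla w_\eps| + |\nabla \eta_\eps| \quad \text{a.e.} \qedhere
\]
\end{proof}

\section{Spectral minimal partitions}\label{sec:spectral}

\begin{thm}\label{thm:limit}
Let $\Omega \subset \R^N$ be a nonempty bounded open set satisfying \eqref{eq:BP} or, more generally, \eqref{eq:D}. Then $\lim\limits_{p \to 1} \Lk(p;\Omega) = h_k(\Omega)$ for every $k \in \mathbb{N}$.
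\end{thm}
\begin{proof}
\emph{Upper bound.} Take any $(E_1,\dots,E_k) \in \Ek$ whose components have finite perimeter, and let $v_{i,\eps}$ be the functions given by Lemma~\ref{lem:approximation} for $E_i$. The open sets $\{v_{i,\eps} > 0\} \subset \Omega$ are pairwise disjoint by \ref{it:majority}, because two disjoint sets cannot each fill more than two thirds of the same ball. For small $\eps$ they are nonempty by \ref{it:L1}, so they form a tuple in $\Ek$, and
\[
\Lk(p;\Omega) \leq \max_i R_p(v_{i,\eps}) \quad \text{for all } p>1.
\]
For fixed $\eps$, the functions $v_{i,\eps}$ and their gradients are bounded. Hence, by dominated convergence,
\[
\limsup_{p \to 1} \Lk(p;\Omega) \leq \max_i \frac{\int |\nabla v_{i,\eps}| \, dx}{\int v_{i,\eps} \, dx}.
\]
By \ref{it:L1} and \ref{it:gradient}, the upper limit of the right-hand side as $\eps \to 0$ is at most $\max_i J(E_i)$. Taking the infimum over the tuples, we get $\limsup_{p \to 1} \Lk(p;\Omega) \leq h_k(\Omega)$.

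\emph{Lower bound.} This is the classical argument for Cheeger's inequality, as in \cite{LW,KF,BP}. Let $0 \neq u \in W_0^{1,p}(\Omega)$ vanish a.e.\ outside a measurable set $E \subset \Omega$. Then $f := |u|^p \in W^{1,1}(\R^N)$, and for $t>0$ the set $\{f>t\}$ is contained in $E$ up to a null set. The coarea formula $\int |\nabla f| \, dx = \int_0^\infty P(\{f>t\}) \, dt$ \cite[Theorem~3.40]{AFP} and Young's inequality give
\begin{align*}
h_1(E) \int |u|^p \, dx
&= h_1(E) \int_0^\infty |\{f>t\}| \, dt
\leq \int_0^\infty P(\{f>t\}) \, dt \\
&= p \int |u|^{p-1} |\nabla u| \, dx
\leq \int |\nabla u|^p \, dx + (p-1) \int |u|^p \, dx,
\end{align*}
that is,
\begin{equation}\label{eq:cheeger}
h_1(E) \leq R_p(u) + p - 1.
\end{equation}
Thus $h_1(E) \leq \lambda_1(p;E) + p - 1$ for every $E \subset \Omega$ of positive measure. By \eqref{eq:hk} we obtain $h_k(\Omega) \leq \Lk(p;\Omega) + p - 1$, and it remains to let $p \to 1$.
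\end{proof}

\begin{rem}
Both bounds were obtained one component at a time. Replacing maxima by sums, the same proof gives the convergence result of \cite{Caroccia} under \eqref{eq:D}.
\end{rem}

\section{General open sets}\label{sec:general}

The proofs of the two main theorems are complete. In this section we examine the role of the assumption on $\partial\Omega$.

\subsection{A comb}\label{sec:comb}
Slits do not affect the perimeter, but they do affect the Dirichlet condition. They are also the standard obstruction to interior approximation, see \cite{Schmidt} and \cite[Example~1.1]{GHL}. Fix $k$, let $Q := (0,1)^N$, and choose an integer $m \geq 2$ with $m > h_k(Q)$. The set
\[
\Omega := Q \setminus \{x:~ m x_1 \in \mathbb{Z},~ x_2 \geq 1/m\}
\]
is open and connected. It differs from $Q$ by a null set, so $h_k(\Omega) = h_k(Q)$.

If a smooth function $g$ on an interval of length $1/m$ vanishes at an endpoint, then H\"older's inequality gives $\|g\|_p \leq m^{-1} \|g'\|_p$. Apply this to $u \in C_c^\infty(\Omega)$, in the variable $x_1$ where $x_2 > 1/m$, and in the variable $x_2$ where $x_2 < 1/m$. We find $\int |u|^p \, dx \leq m^{-p} \int |\nabla u|^p \, dx$, and by density this holds in $W_0^{1,p}(\Omega)$. Therefore
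\[
\Lk(p;\Omega) \geq m^p \geq m > h_k(\Omega) \quad \text{for all } p>1,
\]
and \eqref{eq:limit} fails.

\subsection{The limit in the general case}
Formula \eqref{eq:limit} becomes true for all bounded open sets if the competitors are kept away from $\partial\Omega$, as is done for $k=1$ in \cite{KF}. Set
\[
h_k^\circ(\Omega) := \inf\Bigl\{ \max_i J(E_i):~ (E_1,\dots,E_k) \in \Ek,~ \overline{E_i} \subset \Omega \text{ for all } i \Bigr\}.
\]
As in \eqref{eq:hk}, one can replace $J$ by $h_1$ in this definition.

\begin{prop}
For every nonempty bounded open set $\Omega \subset \R^N$ and every $k \in \mathbb{N}$, we have $\lim\limits_{p \to 1} \Lk(p;\Omega) = h_k^\circ(\Omega)$.
\end{prop}
\begin{proof}
In Lemma~\ref{lem:approximation}, condition \eqref{eq:D} served only to show that $\Ha(K_\eps) \to 0$. If $\overline{E} \subset \Omega$, then $K_\eps$ is empty for small $\eps$. The first half of the proof of Theorem~\ref{thm:limit} therefore gives $\limsup_{p \to 1} \Lk(p;\Omega) \leq h_k^\circ(\Omega)$.

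Conversely, let $(E_1,\dots,E_k) \in \Ek$, and let $u_i$ be admissible for $\lambda_1(p;E_i)$. Passing to $|u_i|$, we may assume that $u_i \geq 0$. Choose Lipschitz functions $\varphi_{i,m} \geq 0$ with compact support in $\Omega$ such that $\varphi_{i,m} \to u_i$ in $W^{1,p}$. We separate them by a combination that is standard in segregation problems, cf.\ \cite{CTV}. Since taking the positive part is continuous in $W^{1,p}$,
\[
\psi_{i,m} := \biggl(\varphi_{i,m} - \sum_{j \neq i} \varphi_{j,m}\biggr)^+
\to \biggl(u_i - \sum_{j \neq i} u_j\biggr)^+ = u_i
\quad \text{in } W^{1,p} \text{ as } m \to +\infty.
\]
The open sets $\{\psi_{i,m} > 0\}$ are pairwise disjoint, because $\psi_{i,m} > 0$ forces $\varphi_{i,m} > \varphi_{j,m}$ for all $j \neq i$. Their closures lie in $\Omega$, and they are nonempty for large $m$. So \eqref{eq:cheeger} gives $h_k^\circ(\Omega) \leq \max_i R_p(\psi_{i,m}) + p - 1$. Letting $m \to +\infty$ and taking the infimum over the functions $u_i$ and the tuples, we get $h_k^\circ(\Omega) \leq \Lk(p;\Omega) + p - 1$, and the claim follows.
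\end{proof}

\end{document}
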